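# A trace formula and chiral differential operators over homogeneous spaces

Claude

*Autonomous unpublished manuscript*

## Introduction

Algebras of *chiral differential operators* (cdo) go back to [BD] and [MSV], and their general theory is developed in [GII]. Gorbounov, Malikov and Schechtman [GMS] studied them over an algebraic group and its homogeneous spaces. This note gives short proofs of their results. The ground field is $\mathbb C$, and we cite [GMS] by the numbering of its arXiv version.

Let $G$ be a connected affine algebraic group, $\mathfrak g$ its Lie algebra and $K_{\mathfrak g}$ the Killing form. A *level* is an invariant symmetric bilinear form $\kappa$ on $\mathfrak g$. The *dual level* is
$$\kappa^o=-K_{\mathfrak g}-\kappa. \tag{I1}$$
To each level there corresponds a cdo $\mathcal D_{G,\kappa}$ over $G$. By construction it contains the affine vertex algebra $V_{\mathfrak g,\kappa}$, generated by lifts $j_L(x)$ of the left invariant vector fields.

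The main theorem of [GMS] is Theorem 2.5 with Corollary 2.6, credited there to Feigin–Frenkel and Gaitsgory. It says that the right invariant fields have unique lifts $j_R(x)$ commuting with $j_L(\mathfrak g)$, and that these lifts define a *dual embedding*
$$V_{\mathfrak g,\kappa^o}\hookrightarrow\Gamma(G,\mathcal D_{G,\kappa}). \tag{I2}$$

We prove this for all $G$ and $\kappa$, using neither a formula for $j_R$ nor structure constants. Every vector field has exactly one lift orthogonal to $j_L(\mathfrak g)$, and this uniqueness gives everything except the value of the level. The level is then read off at the identity of $G$. The vector field underlying $j_L(x)+j_R(x)$ generates conjugation, so it vanishes there with linear part $\operatorname{ad}x$. At a common zero of two vector fields, the pairing of any lifts is minus the trace of the product of the linear parts. Hence the two levels add up to $-K_{\mathfrak g}$. The whole argument consists of 1.2, 1.3 and §2.

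The same trace formula governs homogeneous spaces. In §§3 and 4 we obtain the classification and the BRST constructions of [GMS], without gerbes or characteristic classes.

* For semisimple $G$, the $\mathcal D_{G,\kappa}$ represent each isomorphism class of cdo over $G$ exactly once.
* For simple $G$ and a Borel subgroup $B$, there is a cdo over $G/B$, unique up to a unique isomorphism. It is the BRST reduction of $\mathcal D_{G,\kappa}$ at $\kappa=-K_{\mathfrak g}/2$. For any other proper parabolic subgroup $P$, there is no cdo over $G/P$.
* For semisimple $G$ and a unipotent subgroup $N$, BRST reduction identifies the levels with the isomorphism classes of those cdo over $G/N$ in which the vector fields from $\mathfrak g$ lift to global sections.

The last statement appears in [GMS] without the lifting condition. In that form it is false, and we give a counterexample for $SL_2$ in 4.7.

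The proof of (I2) in [GMS] writes $j_R$ in a basis and verifies its products one at a time. The use of orthogonality to determine $j_R$ is taken from there. An independent proof in the language of chiral algebras, also through a formula with a correction term, is due to Arkhipov and Gaitsgory [AG]. Zhu [Z] treats simple groups at irrational levels by the Knizhnik–Zamolodchikov equations. Cheung [C] treats compact groups in the smooth category, using connections and the equivariant Pontryagin class. Viewing the right currents as a commutant is standard; for later accounts see [Ar], [AM], [L] and [DL].

The trace formula is itself a special value of a known expression for the pairing. See [GII], (1.8.3), its covariant form in [C], §2, and the related trace pairing in [Br]. What we add is its use at a fixed point in place of the computations. Lemma 4.2 is an algebraic counterpart of the necessary condition in [C], Theorem 3.11. The filtration in §3 is the usual passage to classical BRST cohomology, cf. [KS], and a smooth analogue of Theorem 3.2 for frame bundles is proved in [C]. No result of [GMS] is used below.

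## § 1. Chiral differential operators

**1.1.** Let $X$ be a smooth connected variety with tangent sheaf $\Theta$. A cdo over $X$ is a sheaf $\mathcal D=\bigoplus_{n\ge0}\mathcal D_n$ of graded vertex algebras with the following two properties.

(a) $\mathcal D_0=\mathcal O$, and there is an exact sequence
$$0\to\Omega^1\to\mathcal D_1\to\Theta\to0 .$$
The first map sends $f\,dg$ to $f_{(-1)}\partial g$, where $\partial$ is the translation operator. The second sends $v$ to its *symbol* $\bar v=v_{(0)}|_{\mathcal O}$.

(b) $\mathcal D$ is the vertex envelope of the vertex algebroid $\mathcal D_0\oplus\mathcal D_1$ ([GII], §9).

We call $v$ a *lift* of $\bar v$. Isomorphisms of cdo are required to be the identity on $\mathcal O$.

**1.2.** For $f\in\mathcal O$ and $u,v\in\mathcal D_1$ put
$$fu=f_{(-1)}u,\qquad [u,v]=u_{(0)}v,\qquad \langle u,v\rangle=u_{(1)}v .$$
We need some immediate consequences of the vertex algebra axioms. Skew symmetry gives
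$$\langle u,v\rangle=\langle v,u\rangle,\qquad [u,v]+[v,u]=d\langle u,v\rangle,\qquad f_{(0)}v=-\bar v(f). \tag{1.2.1}$$
The operator $u_{(0)}$ commutes with $\partial$ and is a derivation of every product. Thus $[u,v]$ has symbol $[\bar u,\bar v]$, and
$$\bar u\langle v,w\rangle=\langle[u,v],w\rangle+\langle v,[u,w]\rangle. \tag{1.2.2}$$
In the normal ordering formula
$$(f_{(-1)}u)_{(n)}=\sum_{i\ge0}\bigl(f_{(-1-i)}u_{(n+i)}+u_{(n-1-i)}f_{(i)}\bigr),$$
take $n=1$ and apply both sides to $v$. By conformal weight only $i=0$ contributes, so
$$\langle fu,v\rangle=f\langle u,v\rangle-\bar u(\bar v(f)). \tag{1.2.3}$$
Taking $n=0$ shows that $fu$ has symbol $f\bar u$. Finally, for a 1-form $\alpha$,
$$\langle\alpha,v\rangle=\alpha(\bar v),\qquad [v,\alpha]=L_{\bar v}\alpha,\qquad [\alpha,v]=-\iota_{\bar v}d\alpha. \tag{1.2.4}$$
The first equality follows from $(\partial g)_{(1)}=-g_{(0)}$ and (1.2.3), the second from the derivation property, and the third from (1.2.1).

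If a vector field $\xi$ vanishes at a point $p$, its *linear part* $\xi'\in\operatorname{End}T_pX$ is defined by $\xi'(\eta(p))=[\xi,\eta](p)$.

**1.3. Lemma** (trace formula). *If the symbols of $u,v\in\mathcal D_1$ both vanish at $p$, then*
$$\langle u,v\rangle(p)=-\operatorname{tr}(\bar u'\,\bar v').$$

*Proof.* Let $\tau_i$ be coordinate vector fields near $p$, with lifts $u_i$. Write $u=\sum f_iu_i+\alpha$ with $\alpha\in\Omega^1$, and $\bar v=\sum g_j\tau_j$. All $f_i$ and $g_j$ vanish at $p$. By (1.2.3) and (1.2.4),
$$\langle u,v\rangle(p)=-\sum_i\tau_i(\bar v(f_i))(p)=-\sum_{i,j}\tau_i(g_j)(p)\,\tau_j(f_i)(p).$$
The matrices of $\bar u'$ and $\bar v'$ are the negatives of the Jacobian matrices of $(f_i)$ and $(g_j)$ at $p$. $\triangle$

**1.4.** Theorem 2.2 uses only property (a). For its corollary and for §§3, 4 we recall two general facts about envelopes from [GII], §9.

*Universal property.* For two cdo over $X$, an isomorphism $\mathcal D_1\to\mathcal D_1'$ which fixes $\Omega^1$ and preserves symbols and the three operations of 1.2 extends uniquely to an isomorphism $\mathcal D\to\mathcal D'$.

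*PBW theorem* (cf. [GII], 9.18). Give functions degree $0$ and sections of $\mathcal D_1$ degree at most $1$, and let $\partial$ preserve degree. This defines a filtration of $\mathcal D$, finite in each conformal weight, and
$$\operatorname{gr}\mathcal D=J(\operatorname{Sym}_{\mathcal O}\Theta). \tag{1.4.1}$$
Here $J(A)$ denotes the commutative differential algebra freely generated by an algebra $A$. Given local coordinates $t_i$ and any frame $\xi_i$ of $\Theta$, the right side is the polynomial $\mathcal O$-algebra on $\partial^{n+1}t_i$ and $\partial^n\xi_i$, $n\ge0$.

**1.5.** Suppose that $\mathfrak g$ acts on $X$ by vector fields $x_X$. By *currents of level $k$* we mean a linear map $j:\mathfrak g\to\Gamma(X,\mathcal D_1)$ such that $jx$ lifts $x_X$ and
$$[jx,jy]=j[x,y],\qquad\langle jx,jy\rangle=k(x,y).$$
These are the defining relations of $V_{\mathfrak g,k}$, so $j$ extends to a homomorphism $V_{\mathfrak g,k}\to\Gamma(X,\mathcal D)$.

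By its definition, $\mathcal D_{G,\kappa}$ is a cdo over $G$ equipped with currents $j_L$ of level $\kappa$ lifting the left invariant fields. (It is constructed by the pushout of [GII], 1.10, or by inducing $\mathcal O(G[[t]])$ from $\mathfrak g[[t]]$ to the affine algebra of level $\kappa$, as in [AG], §3.) We use nothing else about it.

## § 2. The dual embedding

**2.1.** Let $G$ be any connected affine algebraic group and $\kappa$ any level. Put $D=\Gamma(G,\mathcal D_{G,\kappa})$. For $x\in\mathfrak g$ define
$$x^Lf(g)=\tfrac{d}{dt}f(ge^{tx})\big|_{t=0},\qquad x^Rf(g)=\tfrac{d}{dt}f(e^{-tx}g)\big|_{t=0}.$$
The maps $x\mapsto x^L$ and $x\mapsto x^R$ are Lie algebra homomorphisms with commuting images. Each takes a basis of $\mathfrak g$ to a frame of $\Theta$.

**2.2. Theorem.** (i) *There is a unique map $j_R:\mathfrak g\to D_1$ such that $j_Ry$ lifts $y^R$ and*
$$(j_Lx)_{(n)}\,j_Ry=0\qquad(x,y\in\mathfrak g,\ n\ge0).$$
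*It is linear and injective.*

(ii) *For all $x,y\in\mathfrak g$,*
$$[j_Rx,j_Ry]=j_R[x,y],\qquad\langle j_Rx,j_Ry\rangle=\kappa^o(x,y).$$

**2.3. Corollary.** *The map $j_R$ extends to an embedding of vertex algebras $V_{\mathfrak g,\kappa^o}\hookrightarrow D$. Moreover $j_L(a)_{(n)}j_R(b)=0$ for all $a\in V_{\mathfrak g,\kappa}$, $b\in V_{\mathfrak g,\kappa^o}$ and $n\ge0$.*

**2.4.** *Proof of* 2.2. (i) Call $v\in D_1$ *orthogonal* if $\langle j_Lz,v\rangle=0$ for all $z\in\mathfrak g$. Every vector field has the form $\sum f_ix_i^L$, so it has a lift $\sum f_i\,j_Lx_i$. Adding a 1-form $\alpha$ to a lift changes its pairing with $j_Lz$ by $\alpha(z^L)$. Each linear map $\mathfrak g\to\mathcal O(G)$ equals $z\mapsto\alpha(z^L)$ for exactly one $\alpha$. Therefore

$$\text{every vector field on }G\text{ has exactly one orthogonal lift.} \tag{2.4.1}$$

The condition for $n=1$ forces $j_Ry$ to be the orthogonal lift of $y^R$. This defines a linear injection. The conditions for $n\ge2$ hold by conformal weight. For $n=0$, (1.2.2) gives
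$$\langle j_Lz,[j_Lx,j_Ry]\rangle=x^L\langle j_Lz,j_Ry\rangle-\langle j_L[x,z],j_Ry\rangle=0 .$$
So $[j_Lx,j_Ry]$ is the orthogonal lift of $[x^L,y^R]=0$, and it vanishes.

(ii) By (i) and (1.2.1), $[j_Rx,j_Lz]=0$. Then (1.2.2) shows that $[j_Rx,j_Ry]$ is orthogonal. Its symbol is $[x,y]^R$, so it equals $j_R[x,y]$.

By (i) and (1.2.2), every $z^L$ kills the function $\langle j_Rx,j_Ry\rangle$. This function is therefore constant, and we evaluate it at the identity $e$. The field $x^L+x^R$ vanishes at $e$. Its linear part is $\operatorname{ad}x$, because $[x^L+x^R,z^L]=[x,z]^L$. Orthogonality and Lemma 1.3 give
$$\kappa(x,y)+\langle j_Rx,j_Ry\rangle=\langle j_Lx+j_Rx,\ j_Ly+j_Ry\rangle(e)=-\operatorname{tr}(\operatorname{ad}x\operatorname{ad}y).\qquad\triangle$$

**2.5.** *Proof of* 2.3. The homomorphism exists by 2.2 (ii). Let $x_i$ be a basis of $\mathfrak g$. On associated graded algebras the homomorphism sends the polynomial generators $\partial^nx_i$ to $\partial^nx_i^R$. These are algebraically independent by (1.4.1), so it is injective.

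By 2.2 (i) and the commutator formula, the vertex operators of $j_Lx$ and $j_Ry$ commute. Hence so do the normally ordered products of their derivatives, which is the second claim. $\triangle$

## § 3. BRST reduction

**3.1.** Let $H\subset G$ be a closed connected solvable subgroup. Write $H=N\rtimes S$, with $N$ unipotent and $S$ a torus, and $\mathfrak h=\mathfrak n\oplus\mathfrak s$ for the Lie algebras. The $H$-bundle $\pi:G\to X=G/H$ is Zariski locally trivial, because $H$ is connected and solvable. The fields $x^R$ descend to fields $x_X$ on $X$.

Choose a basis $e_a$ of $\mathfrak h$ consisting of a basis of $\mathfrak s$ and of $S$-weight vectors in $\mathfrak n$. Write $[e_a,e_b]=\sum c^{ab}_pe_p$. Let $\Lambda$ be the free fermion vertex superalgebra with generators $\phi_a$, $\phi_a^*$ of conformal weights $1$, $0$ and charges $-1$, $1$, where $\phi_a(z)\phi_b^*(w)\sim\delta_{ab}/(z-w)$. On $C=\pi_*\mathcal D_{G,\kappa}\otimes\Lambda$ consider the odd derivation
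$$\delta=\Bigl(\sum j_L(e_a)\phi_a^*-\tfrac12\sum c^{ab}_p\phi_p\phi_a^*\phi_b^*\Bigr)_{(0)} .$$
We assume that
$$\kappa|_{\mathfrak h}=-K_{\mathfrak h}. \tag{3.1.1}$$
This is the standard condition under which $\delta^2=0$, so that the BRST complex is defined ([F]; [FF], §4).

For $x=\sum x_ae_a\in\mathfrak s$ put $i_x=\sum x_a\phi_{a(0)}$ and $\theta_x=[\delta,i_x]$. The derivation $\theta_x$ acts by $(j_Lx)_{(0)}$ on $\mathcal D_{G,\kappa}$, and by the adjoint and coadjoint actions on the fermions. The *relative complex* $C^{\rm rel}$ is the common kernel of all $i_x$ and $\theta_x$. It is a $\delta$-stable vertex subalgebra, graded by charge. For unipotent $H$ it is all of $C$.

**3.2. Theorem.** *The cohomology sheaves of $C^{\rm rel}$ vanish in nonzero degrees. The sheaf $\mathcal D_{X,\kappa}=\mathcal H^0(C^{\rm rel})$ is a cdo over $X$, and $j_R$ induces in it currents of level $\kappa^o$.*

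**3.3.** *Proof.* Take sections over a small affine open set $U$, with $\pi^{-1}U=U\times H$. Extend the filtration of 1.4 to $C$ by giving $\phi_a$ degree $1$ and $\phi_a^*$ degree $0$. By (1.4.1),
$$\operatorname{gr}C=R\otimes J\bigl(\mathcal O(H)[e_a^L,\phi_a,\phi_a^*]\bigr),\qquad R=J(\operatorname{Sym}\Theta(U)),$$
where the fermions are odd variables.

The operators $\delta$, $i_x$, $\theta_x$ preserve the filtration. They induce derivations of $\operatorname{gr}C$ commuting with $\partial$. For a function $f$ and a vector field $\xi$ on $U\times H$, we have in $\operatorname{gr}C$
$$\delta f=\sum e_a^L(f)\phi_a^*,\qquad\delta\xi=\sum[e_a^L,\xi]\phi_a^*,\qquad\delta\phi_a=e_a^L+\sum c^{ab}_p\phi_p\phi_b^*. \tag{3.3.1}$$
In particular, all three derivations kill $R$.

Passing to the relative complex commutes with $\operatorname{gr}$. Indeed, the common kernel of the $i_x$ is obtained by omitting the undifferentiated $\phi_a^*$ with $e_a\in\mathfrak s$. The $\theta_x$ are simultaneously diagonalizable, since they are so on the generators $\mathcal O(U\times H)$, $j_L(\mathfrak g)$, $\phi_a$, $\phi_a^*$.

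We now change variables. Multiplication $N\times S\to H$ gives $\mathcal O(H)=\mathbb C[y_i,s_l^{\pm1}]$, where the $y_i$ are invariant under right translation by $S$ and the $s_l$ form a basis of characters of $S$. Make three substitutions.

* Replace the $\phi_a^*$ by the $\delta y_i$ and $\lambda_l=s_l^{-1}\delta s_l$. By (3.3.1), this is the passage from the left invariant coframe of $H$ to the coframe $dy_i$, $ds_l/s_l$.
* Replace $\phi_a$ by $\psi_a=\chi_a\phi_a$, where the Laurent monomial $\chi_a$ in the $s_l$ is chosen so that all $\theta_x$ kill $\psi_a$. Replace $e_a^L$ by $\delta\psi_a$, which is $\chi_ae_a^L$ plus terms containing no $e_b^L$.
* Replace the $\partial^{n+1}s_l$ by the $\partial^nz_l$, where $z_l=s_l^{-1}\partial s_l$. Note that $\delta z_l=\partial\lambda_l$.

The result is
$$\operatorname{gr}C=R\otimes\mathbb C[s_l^{\pm1},\lambda_l]\otimes W,$$
where $W$ is the free supercommutative algebra on the pairs $w,\delta w$, with $w$ running through $\partial^ny_i$, $\partial^n\psi_a$, $\partial^nz_l$ $(n\ge0)$.

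The operators $i_x$ and $\theta_x$ kill every $w$, hence every $\delta w$. On the middle factor they span the operators $\partial/\partial\lambda_l$ and $s_l\,\partial/\partial s_l$, whose common kernel is $\mathbb C$. Therefore
$$\operatorname{gr}C^{\rm rel}=R\otimes W .$$
The complex $W$ has cohomology $\mathbb C$, because the supercommutator of $\delta$ with the odd derivation $\delta w\mapsto w$, $w\mapsto0$ is the polynomial degree. So the cohomology of $\operatorname{gr}C^{\rm rel}$ is $R$, placed in charge $0$. The filtration is finite in each conformal weight, and hence
$$H^i(C^{\rm rel})=0\quad(i\ne0),\qquad\operatorname{gr}H^0(C^{\rm rel})=R .$$

These identifications are compatible with shrinking $U$. In weights $0$ and $1$ they give property 1.1 (a), since a cocycle with leading term $\xi\in\Theta(U)$ acts on $\mathcal O(U)$ as $\xi$. The map to $H^0(C^{\rm rel})$ from the envelope of its vertex algebroid is filtered, and by (1.4.1) it induces the identity of $R$. It is thus an isomorphism, which is property (b).

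Finally, $j_Rx$ commutes with $j_L(\mathfrak h)$ and with $\Lambda$. It is therefore a cocycle in $C^{\rm rel}$, and its class lifts $x_X$. These classes are currents of level $\kappa^o$ by 2.2. $\triangle$

## § 4. Homogeneous spaces

**4.1.** Let $G$ be connected and semisimple, $H$ a closed subgroup and $X=G/H$. Call a cdo over $X$ *liftable* if every field $x_X$, $x\in\mathfrak g$, has a global lift. We abbreviate $L_{x_X}$ and $\iota_{x_X}$ to $L_x$ and $\iota_x$.

**4.2. Lemma.** *If a cdo over $X$ has currents of level $k$, then*
$$k(x,y)=-\operatorname{tr}_{\mathfrak g/\mathfrak h}(\operatorname{ad}x\operatorname{ad}y)\qquad(x,y\in\mathfrak h).$$
*Equivalently, $\kappa=k^o$ satisfies $\kappa|_{\mathfrak h}=-K_{\mathfrak h}$.*

*Proof.* For $x\in\mathfrak h$ the field $x_X$ vanishes at the base point, with linear part $\operatorname{ad}x$ on $\mathfrak g/\mathfrak h$. Apply Lemma 1.3. The second form follows from $\operatorname{tr}_{\mathfrak g}=\operatorname{tr}_{\mathfrak h}+\operatorname{tr}_{\mathfrak g/\mathfrak h}$. $\triangle$

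**4.3. Lemma.** *Let $\mathcal D$ and $\mathcal D'$ be cdo over $X$ with currents $j$ and $j'$ of the same level $k$. Then exactly one isomorphism $\mathcal D\to\mathcal D'$ takes $j$ to $j'$.*

*Proof.* The fields $x_X$ generate $\Theta$. So $\mathcal D_1$ is locally spanned by 1-forms and sections $f\,jx$, which gives uniqueness. For the same reason the map
$$\epsilon:\mathcal D_1\to\Theta\oplus\operatorname{Hom}(\mathfrak g,\mathcal O),\qquad\epsilon(v)=\bigl(\bar v,\ x\mapsto\langle v,jx\rangle\bigr)$$
is injective. By 1.2,
$$\epsilon(\alpha)=(0,\ x\mapsto\alpha(x_X)),\qquad\epsilon(jy)=(y_X,\ k(y,\cdot)),$$
$$\epsilon(fv)=f\epsilon(v)-(0,\ x\mapsto\bar v(x_Xf)).$$
The same formulas hold for $\mathcal D'$. Hence $\epsilon$ and $\epsilon'$ have the same image, and $\Phi=\epsilon'^{-1}\epsilon$ preserves forms, symbols, currents and multiplication by functions.

The map $\Phi$ preserves $\langle u,v\rangle$ when $u$ is a form or a current, and therefore always, by (1.2.3). It preserves $[u,v]$ when $v$ is a form, and when $u$ and $v$ are both currents. The rule $[u,fv]=\bar u(f)v+f[u,v]$ extends this to a current $u$ and any $v$. Then (1.2.1) extends it to any $u$ and a current $v$, and the same rule extends it to all $u,v$. The universal property in 1.4 finishes the proof. $\triangle$

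**4.4. Lemma.** *A liftable cdo over $X$ has currents, and their level depends only on the cdo.*

*Proof.* The spaces $A=\Gamma(X,\mathcal O)$ and $M=\Gamma(X,\Omega^1)$ are rational $G$-modules. By Whitehead's lemmas, $H^1(\mathfrak g,-)$ and $H^2(\mathfrak g,-)$ vanish on all such modules.

Let $E$ be the space of pairs $(x,v)$, where $x\in\mathfrak g$ and $v$ is a global lift of $x_X$, with the componentwise bracket. By 1.2, $dA$ is an ideal with $[dA,E]=0$, and $E/dA$ is a Lie algebra. This Lie algebra is an abelian extension of $\mathfrak g$ by $M/dA$, so it splits.

Let $E'\subset E$ be the preimage of the resulting copy of $\mathfrak g$. The bracket makes $0\to dA\to E'\to\mathfrak g\to0$ an exact sequence of $\mathfrak g$-modules, and this sequence splits too. A splitting $x\mapsto(x,jx)$ satisfies $[jx,jy]=j[x,y]$. By (1.2.1) the functions $\langle jx,jy\rangle$ are constant, and by (1.2.2) they define an invariant form. So we have currents.

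Now let $j$ and $j'$ be currents of levels $k$ and $k'$. Put $\alpha_x=j'x-jx\in M$ and $\Delta=k'-k$. By (1.2.4),
$$\Delta(x,y)=\alpha_x(y_X)+\alpha_y(x_X),\qquad\alpha_{[x,y]}=L_x\alpha_y-\iota_yd\alpha_x .$$
The invariant projection $A\to A^G=\mathbb C$ kills every derivative $x_Xf$. Let $a(x,y)$ be the image of $\alpha_x(y_X)$ under it. Evaluating the second identity on $z_X$ and projecting both, we get
$$\Delta(x,y)=a(x,y)+a(y,x),\qquad a([x,y],z)=a(x,[y,z])-a(y,[x,z]).$$
Take an $\mathfrak{sl}_2$-triple with $[x,y]=z$, $[z,x]=2x$, $[z,y]=-2y$. These identities and the invariance of $\Delta$ give
$$\tfrac12\Delta(z,z)=a(z,z)=2\Delta(x,y)=\Delta(z,z).$$
Thus $\Delta(z,z)=0$. On each simple ideal $\Delta$ is a multiple of the Killing form, and $K_{\mathfrak g}(z,z)>0$. Distinct simple ideals are orthogonal, so $\Delta=0$. $\triangle$

**4.5. Theorem.** *Let $H$ be connected and solvable. Then $\kappa\mapsto\mathcal D_{X,\kappa}$ is a bijection from the levels with $\kappa|_{\mathfrak h}=-K_{\mathfrak h}$ to the isomorphism classes of liftable cdo over $X$.*

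*Proof.* The map is defined by 3.2 and is injective by 4.4. A liftable cdo has currents of some level $k$ by 4.4. The level $\kappa=k^o$ satisfies (3.1.1) by 4.2, and the cdo is isomorphic to $\mathcal D_{X,\kappa}$ by 4.3. $\triangle$

*The cases $G$ and $G/N$*

**4.6. Corollary.** (i) *Every cdo over $G$ is isomorphic to $\mathcal D_{G,\kappa}$ for exactly one $\kappa$.*

(ii) *Let $N\subset G$ be a closed unipotent subgroup. Then $\mathcal D_{G/N,\kappa}$ is defined for every $\kappa$, and every liftable cdo over $G/N$ is isomorphic to it for exactly one $\kappa$.*

*Proof.* (i) Take $H=\{e\}$. Since $G$ is affine, $H^1(G,\Omega^1)=0$, so every cdo is liftable.

(ii) Every level is a linear combination of the trace forms of the $G$-modules given by the simple ideals of $\mathfrak g$. These forms vanish on $\mathfrak n$, as does $K_{\mathfrak n}$, because $\mathfrak n$ acts by strictly triangular matrices. So (3.1.1) always holds. $\triangle$

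**4.7. Example.** The word "liftable" cannot be removed from 4.6 (ii). Let $G=SL_2$ and let $N$ be maximal unipotent, so that $X=\mathbb C^2\setminus\{0\}$. Cover $X$ by $U_i=\{t_i\ne0\}$, $i=1,2$. On $U_1\cap U_2$ take the closed form
$$\omega=t_1^{-2}t_2^{-1}\,dt_1\wedge dt_2 .$$
The map $v\mapsto v+\iota_{\bar v}\omega$ preserves the operations of 1.2. For the bracket, this is the identity $L_\xi\iota_\eta\omega-\iota_\eta d\iota_\xi\omega=\iota_{[\xi,\eta]}\omega$. Use this automorphism to reglue the restrictions of $\mathcal D_{X,\kappa}$ to $U_1$ and $U_2$. (Such regluing is standard; cf. [GII], [W].)

The field $\xi=t_1\,\partial/\partial t_2$ comes from $\mathfrak g$. A global lift of $\xi$ to the new cdo would express
$$\iota_\xi\omega=-t_1^{-1}t_2^{-1}\,dt_1$$
as a difference of forms regular on $U_1$ and on $U_2$. Comparing Laurent monomials shows that this is impossible. So the new cdo is not isomorphic to any $\mathcal D_{X,\kappa'}$.

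Thus the map (I5) of [GMS] is not surjective in general. The argument there fails at (4.3.1), since a quasiaffine variety can have higher coherent cohomology.

*The cases $G/B$ and $G/P$*

**4.8.** Let $G$ be simple, $P\ne G$ a parabolic subgroup and $X=G/P$. We use the classical fact that
$$H^q(X,\Omega^p)=0\qquad(p\ne q). \tag{4.8.1}$$

**4.9. Lemma.** *Every cdo over $X$ is liftable.*

*Proof.* On an affine cover choose lifts $u_i$ of $x_X$ and $v_i$ of $y_X$. Put $\alpha_{ij}=u_i-u_j$ and $\beta_{ij}=v_i-v_j$. By (1.2.4),
$$[u_i,v_i]-[u_j,v_j]=d(\iota_x\beta_{ij})+\iota_x(d\beta_{ij})-\iota_y(d\alpha_{ij}).$$
The three cocycles in parentheses take values in $\mathcal O$ or $\Omega^2$, so they are coboundaries by (4.8.1). Hence the $[u_i,v_i]$ can be corrected by 1-forms to a global lift of $[x,y]_X$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the lemma follows. $\triangle$

**4.10. Theorem.** *If $P$ is not a Borel subgroup, there is no cdo over $X$. If $P=B$ is a Borel subgroup, there is a cdo over $X$, unique up to a unique isomorphism. It is the BRST reduction $\mathcal D_{X,\kappa}$ at the critical level $\kappa=\kappa^o=-K_{\mathfrak g}/2$.*

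*Proof.* By 4.9 and 4.4, any cdo over $X$ has currents of some level $k=cK_{\mathfrak g}$. Let $\mathfrak t$ be a Cartan subalgebra of a Levi factor of $P$. Let $\Sigma$ be the set of positive roots of $\mathfrak g$, and $\Sigma_0\subset\Sigma$ that of the Levi factor. On $\mathfrak t$ we have $K_{\mathfrak g}=2\sum_{\gamma\in\Sigma}\gamma^2$, while Lemma 4.2 gives $k=-\sum_{\gamma\in\Sigma\setminus\Sigma_0}\gamma^2$. Hence
$$\bigl(c+\tfrac12\bigr)K_{\mathfrak g}|_{\mathfrak t}=\sum_{\gamma\in\Sigma_0}\gamma^2 .$$
The form $K_{\mathfrak g}$ is positive definite on the real span of the coroots. Since $P\ne G$, some nonzero vector of this span is killed by all of $\Sigma_0$. Evaluating on it gives $c=-\frac12$. The sum of squares on the right is then zero, so $\Sigma_0$ is empty and $P$ is a Borel subgroup.

Let $P=B$. The forms $K_{\mathfrak g}|_{\mathfrak b}$ and $2K_{\mathfrak b}$ agree on $\mathfrak t$, and both vanish when one argument lies in the nilradical. So $\kappa=-K_{\mathfrak g}/2$ satisfies (3.1.1), and Theorem 3.2 provides a cdo.

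We have seen that every cdo over $G/B$ has currents of this level, so any two are isomorphic by 4.3. Since $H^0(X,\Omega^1)=0$, global lifts are unique. Every isomorphism therefore preserves the currents, and by 4.3 there is only one. $\triangle$
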